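\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cP}{\mathcal{P}}

\title{Price Competition in Multi-Commodity Networks:\\ How Much Welfare Survives?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study markets in which each edge of a network is priced by its owner and $K$ populations of buyers purchase routes between their own terminals. With one population, the welfare lost to price competition is well understood. With several, pure equilibria can fail to exist, and the known guarantees require special topologies or special demand.

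We prove a guarantee for every network. Suppose that marginal costs are constant and that demand obeys a mild growth condition, satisfied for instance by linear demand. Then some mixed equilibrium is within a factor of the optimum that does not depend on the buyers' values, the population sizes or the costs. For zero costs and routes of at most $L$ edges the factor is $(2L)^{O(KL)}$, however many sellers there are. A factor $L^{\Omega(K)}$ is unavoidable, so the price of stability is $2^{\Theta(K)}$ for each fixed $L\ge5$. The proof shows that the possible values of equilibrium welfare have gaps, and uses a gap as a barrier in a fixed-point argument. Increasing marginal costs destroy the guarantee: on a two-edge path, and on a six-edge network with no monopolies, every equilibrium can be arbitrarily inefficient. Finally, if sellers may quote one price per population, the single-commodity bounds $1+M$ and $1+\frac M2$ hold in every network with convex costs, where $M$ counts virtual monopolies.
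\end{abstract}

\section{Introduction}
A link in a transport or communication network is rarely sold to a single kind of customer. Its owner posts one price, and that price is paid by buyers who travel between many different places. We consider markets of the following form:
\begin{itemize}
\item Each edge of a directed graph belongs to a seller who maximizes profit.
\item Buyers are divided into \emph{commodities}. Each commodity has a source, a sink and a demand curve, and buys cheapest routes.
\end{itemize}
Chawla and Roughgarden~\cite{CR} and Anshelevich and Sekar~\cite{AS} asked how the efficiency of such a market depends on its network and its demand. For a single commodity the answer in~\cite{AS} is encouraging. If $M$ edges are monopolies and the inverse demand is log-concave, some equilibrium is within a factor $1+M$ of the optimum. For several commodities they obtain efficient equilibria in special cases, and they leave general networks as the main direction for future work. That case is the subject of this paper.

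\subsection*{Our Model and Equilibrium Concept}
We use the two-stage game of~\cite{AS}. Sellers post prices simultaneously, buyers respond as price-takers, and each seller supplies what is demanded of it. Since pure equilibria need not exist with two sources~\cite{AS}, we allow sellers to randomize. The worst equilibrium is uninformative, because two prohibitive prices on a route justify each other. We therefore study the \emph{price of stability}, the ratio between the optimal welfare and that of the best equilibrium.

\subsection*{Bertrand Competition with Many Commodities}
The new difficulty is exclusion. A seller may raise its price to exploit one commodity and thereby shut out another. The other sellers on the abandoned route then have no reason to keep their own prices low. In this way a tiny market can block a huge one. We know of no potential function that would single out a good equilibrium, and general existence theorems may return an equilibrium with no trade. To our knowledge, it was not known whether the price of stability of a given network is even finite, with zero costs and linear demand.

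\subsection{Our contributions}
Table~\ref{tab} summarizes the results. Throughout, $K$ is the number of commodities, $m$ is the number of edges, and $L$ is the largest number of edges on a route.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\hline
Prices & Costs & Price of stability\\
\hline
one per edge & zero & between $L^{\Omega(K)}$ and $(2L)^{O(KL)}$\\
one per edge & constant marginal & at most $\exp(\mathrm{poly}(K,m))$\\
one per edge & convex & unbounded for $K=m=2$\\
one per edge and commodity & convex & at most $1+M$\\
\hline
\end{tabular}
\caption{The first two upper bounds are for tempered demand and the last is for log-concave inverse demand. The lower bounds use linear demand.}
\label{tab}
\end{table}

\noindent\textbf{Constant Marginal Costs.} Our main result, Theorem~\ref{thm:main}, shows that every network has an equilibrium with bounded loss. The bound is independent of all values, population sizes and costs. We assume only that demand is \emph{tempered}: the number of buyers grows at a polynomial rate as the price falls below the highest value. This covers every strictly decreasing inverse demand with a finite nonzero initial slope, but it excludes uniform demand. The exponential dependence on $K$ is necessary (Theorem~\ref{thm:ladder}). With zero costs it disappears when the commodities have comparable optimal welfare, and the loss is then $(2KL)^{O(L)}$.

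\medskip\noindent\textbf{Increasing Marginal Costs.} With a quadratic cost on one edge of a two-edge path, a second commodity of vanishing size can make every equilibrium, even every correlated equilibrium, arbitrarily inefficient (Theorem~\ref{thm:convex}). Without that commodity the loss is at most $2$. The same collapse occurs in a single-sink network with no monopolies. Thus the bounds of~\cite{AS} cannot be extended to trees, or to general networks without monopolies.

\medskip\noindent\textbf{Prices That Depend on the Commodity.} Both failures are caused by charging all commodities the same price. If that requirement is dropped, every network with convex costs has a pure equilibrium with loss at most $1+M$, or $1+\frac M2$ for concave demand (Theorem~\ref{thm:od}).

\subsection{Related Work}
\noindent\textbf{Price Competition in Networks.} Chawla and Roughgarden~\cite{CR} and Chawla and Niu~\cite{CN} treat capacitated edges. For several sources, the guarantees in~\cite{CR} need further assumptions on both network and demand. Anshelevich and Sekar~\cite{AS} introduce convex costs. They find efficient equilibria in single-sink series-parallel networks without monopolies and in certain markets with uniform demand. They also show that exact efficiency can fail without monopolies; we show that the failure is unbounded. Bertrand networks~\cite{BLN,HS} have substitutes but no complements. Chen, Jiang and Jasin~\cite{CJJ} study diagonally dominant linear demand systems, where the pure equilibrium is unique.

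\medskip\noindent\textbf{Sellers of Complements.} Babaioff, Nisan and Paes Leme~\cite{BNP} show that a single buyer with any monotone valuation admits an efficient equilibrium. With several buyers they find that pure equilibria can vanish, and they raise the question of welfare in mixed equilibria. Babaioff, Blumrosen and Nisan~\cite{BBN16} consider buyers who each want a fixed pair of goods. They bound the price of stability on paths, cycles and trees, and their bound for general graphs is conditional on the existence of a special pure equilibrium. Their demand is uniform, so their results and ours are incomparable. The same authors~\cite{BBN17} prove a tight exponential bound for pure equilibria of two sellers facing a ladder of values. Theorem~\ref{thm:ladder} uses such a ladder.

\medskip\noindent\textbf{Existence by Perturbation.} We handle ties by the limiting method of Simon and Zame~\cite{SZ}. Jackson and Swinkels~\cite{JS} perturb a double auction to show that some equilibrium has trade. A vanishing perturbation does not by itself say how much trade remains. Our perturbation instead adjusts itself to the buyers' surplus, and a gap theorem shows that it must be exactly zero. The gap theorem combines the Efron--Stein inequality with the sprinkling idea from percolation.

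\section{Definitions and Preliminaries}
\label{sec:prelim}
Seller $e$ has a convex nondecreasing cost $C_e$ with $C_e(0)=0$. Commodity $k$ has a nonempty set $\cP_k$ of \emph{routes}, the simple paths from its source to its (distinct) sink. Different commodities may share terminals. Commodity $k$ also has a continuous nonincreasing inverse demand $\lambda_k:[0,T_k]\to[0,\infty)$, with highest value $v_k=\lambda_k(0)>0$. For a vector $p$ on the edges we write $p(P)=\sum_{e\in P}p_e$.

Given prices $p\ge0$, let $\bar p_k=\min_{P\in\cP_k}p(P)$. A \emph{response} sends an amount $x_k$ of each commodity along its cheapest routes, where $\lambda_k(x_k)\ge\bar p_k$ if $x_k>0$, and $\lambda_k(x_k)\le \bar p_k$ if $x_k<T_k$. A seller with load $x_e$ earns $p_ex_e-C_e(x_e)$. The welfare is $\sum_k\int_0^{x_k}\lambda_k-\sum_eC_e(x_e)$, and $\OPT$ is its maximum over all flows.

\medskip\noindent\textbf{Equilibrium Pricing.} An \emph{equilibrium} consists of independent random prices and a measurable choice of response. No seller can increase its expected profit by posting another price, even if buyers then choose the response most favorable to it. For deterministic prices this is the notion of~\cite{AS}. The \emph{loss} of an equilibrium is $\OPT$ divided by its expected welfare.

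Our lower bounds apply to a larger class. A \emph{correlated equilibrium} is a joint distribution of prices and responses such that no seller gains by replacing its price with a function of that price, when buyers then choose the least favorable response.

\subsubsection*{The class of demand functions}
If $\lambda_k$ is strictly decreasing, let $G_k(z)$ be the amount bought at price $v_k-z$. It is continuous and nondecreasing on $[0,v_k]$, and it vanishes only at $0$. For $\alpha\ge2$, we call such a demand \emph{$\alpha$-tempered} if
\[
G_k(z/2)\ge G_k(z)/\alpha\qquad\text{and}\qquad G_k(z/\alpha)\le G_k(z)/2\qquad(0<z\le v_k).
\]
The condition is unaffected by rescaling values or populations, and it requires no concavity. Linear demand is $2$-tempered. The families $\lambda_0(1-x^a)$ and $\lambda_0(1-x)^a$ of~\cite{AS} are also tempered (Appendix~\ref{app:demand}). We write $Y_k(z)=zG_k(z)$.

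\medskip\noindent\textbf{Scales and Levels.} Suppose that $C_e(x)=c_ex$ for all $e$. The \emph{surplus} of a route $P\in\cP_k$ is $s_{k,P}=v_k-c(P)$. Group the routes of commodity $k$ with positive surplus by the value of $\lfloor\log_2s_{k,P}\rfloor$. The largest surplus $\sigma$ in a group is a \emph{scale} of $k$, and $Y_k(\sigma)$ is the corresponding \emph{level}. Let $w_1,\dots,w_N$ list the levels of all commodities. We assume $N\ge1$, since otherwise $\OPT=0$.

\begin{proposition}\label{prop:N}
If all costs are zero, or each commodity has one route, then $N\le K$. In general $N=O(Km^2\log(2m))$.
\end{proposition}

\section{Existence of Equilibria with Bounded Loss}
\label{sec:main}
In this section marginal costs are constant and all demands are $\alpha$-tempered. Implicit constants depend only on $\alpha$. Here and in the next two sections we sketch the arguments; complete proofs are in the Appendix.

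\begin{theorem}\label{thm:main}
Every such instance has an equilibrium with loss at most $(2L)^{O(LN)}$. It also has one with loss at most $(2LN)^{O(L)}\cdot\max_jw_j/\min_jw_j$.
\end{theorem}

\begin{corollary}\label{cor:main}
The price of stability is at most $\exp(\mathrm{poly}(K,m))$. If all costs are zero, or each commodity has one route, it is at most
\[
\min\bigl\{(2L)^{O(KL)},\ R\,(2KL)^{O(L)}\bigr\},
\]
where $R$ is the largest ratio between the optimal welfares of two commodities that have positive optimal welfare.
\end{corollary}

The proof never uses the graph. Theorem~\ref{thm:main} therefore holds when each $\cP_k$ is an arbitrary family of nonempty bundles of at most $L$ goods.

We work with \emph{markups} $q_e=p_e-c_e\ge0$. The \emph{slack} of commodity $k$ is
\[
z_k(q)=\max\Bigl\{0,\ \max_{P\in\cP_k}\bigl(s_{k,P}-q(P)\bigr)\Bigr\},
\]
and the commodity buys the amount $G_k(z_k(q))$. A \emph{profile} consists of independent nonnegative markups and a measurable response. Let $\pi_e$ be the expected profit of seller $e$ in a profile, and put
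\[
Y=\sum_k\E\,Y_k(z_k(q)),\qquad Y_0=\sum_kY_k(z_k(0)).
\]
The quantity $Y$ is the buyers' surplus up to a factor $2\alpha$.

Let $g_e(q)$ be the total demand of the commodities all of whose cheapest routes contain $e$. Seller $e$ receives at least this load in every response. A profile is \emph{half-stable} if
\begin{equation}\label{eq:half}
y\,\E\,g_e(y,q_{-e})\le2\pi_e\qquad\text{for all sellers $e$ and all $y\ge0$.}
\end{equation}
The first ingredient says that in such a profile $Y$ is either zero or close to a level.

\begin{theorem}[Gap theorem]\label{thm:gap}
There is a number $B=B(\alpha,L)$, with $1<B\le(2L)^{O(1)}$, such that every half-stable profile with $Y>0$ satisfies
\begin{equation}\label{eq:gap}
B\sum_{j=1}^N\exp\Bigl(-\frac{|\ln Y-\ln w_j|}{L+1}\Bigr)\ge1 .
\end{equation}
\end{theorem}
\noindent\emph{(Proof Sketch)} The value $Y$ could be far from every level for two reasons. Trade might occur with a slack much smaller than the markups, but then a seller would gain by halving its markup. Or a commodity with a huge level might trade very rarely. Prices are independent and routes are short, so rare trade must be due to sellers who are rarely cheap. The Efron--Stein inequality shows that these sellers could together earn far more than $Y$ by being cheap all the time. \qed

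\medskip
The second ingredient lets us hold $Y$ at any target by forcing sellers to tremble.

\begin{lemma}\label{lem:fix}
For every $\tau$ with $0<\tau<2^{-L}Y_0$, there is either an equilibrium with $Y\ge\tau$ or a half-stable profile with $Y=\tau$.
\end{lemma}
\noindent\emph{(Proof Sketch)} Each seller is forced to sell at cost with probability $\varepsilon\le\frac12$, and best-responds otherwise. A regulator raises $\varepsilon$ when $Y<\tau$ and lowers it when $Y>\tau$. At a fixed point, either $\varepsilon=0$ and we have an equilibrium, or $Y=\tau$. \qed

\medskip
Theorem~\ref{thm:main} follows by choosing $\tau$ so that $Y=\tau$ would violate~\eqref{eq:gap}. There are only $N$ levels, so such a target exists not far below $Y_0$.

\section{Effects of Commodities and Costs on Efficiency}
\label{sec:lower}
We first show that the exponential dependence on $K$ cannot be removed.

\begin{theorem}\label{thm:ladder}
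For all $L\ge5$ and $K\ge1$ there is an instance on a path of $L$ edges, with zero costs and $K$ linear demands, in which every correlated equilibrium has loss at least $\frac12(L/4)^{K-1}$.
\end{theorem}
\noindent\emph{(Proof Sketch)} Each commodity has much higher values than the previous one, but a factor $L/4$ less welfare. The $L$ sellers must share the revenue of the commodity that they serve, while each could take most of the revenue of the next one for itself. \qed

\medskip
Next we show that Theorem~\ref{thm:main} fails for increasing marginal costs, even on a fixed network.

\begin{theorem}\label{thm:convex}
Consider the following two single-sink networks, described in Appendix~\ref{app:lower}:
\begin{enumerate}
\item a path with two edges and two commodities;
\item a network with six edges and three commodities, in which no commodity has an edge that lies on all of its routes.
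\end{enumerate}
For each of them and each $\delta\in(0,\frac12]$, there is an instance in which every correlated equilibrium has loss at least $1/(75\delta)$. All values are uniformly distributed on $[0,1]$, and each cost is zero or a multiple of $x^2$.
\end{theorem}
\noindent\emph{(Proof Sketch)} A huge commodity needs a seller $a$ with quadratic cost and a seller $d$ with no cost. Unless $a$ prices close to $1$, seller $d$ cuts its price and floods $a$ with demand. So trade leaves almost no profit for $d$, which then prefers to serve a tiny commodity of its own at a high price. \qed

\medskip
These games do have correlated equilibria. The theorem of Simon and Zame~\cite{SZ} provides a mixed equilibrium for some, possibly random, tie-breaking rule.

\section{Looking beyond a Single Price per Edge}
\label{sec:od}
Now let seller $e$ post a price $p_{e,k}$ for each commodity $k$, as an airline does for each origin and destination. Its cost still depends on its total load, and a deviation may change all of its prices at once. Following~\cite{CR,AS}, we call $e$ a \emph{virtual monopoly} for a commodity with positive flow if it carries all of that flow.

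\begin{theorem}\label{thm:od}
Let the costs be convex and continuously differentiable. Let each $\lambda_k$ be log-concave and continuously differentiable, with no common zero of $\lambda_k$ and $\lambda_k'$. Then every network has a pure equilibrium in commodity-dependent prices with loss at most $1+M$, where $M\le L$ is the largest number of virtual monopolies of one commodity in that equilibrium. If every $\lambda_k$ is concave, the loss is at most $1+\frac M2$.
\end{theorem}
\noindent\emph{(Proof Sketch)} Replacing each cost by its tangent at the current load can only make deviations more attractive, and it separates the commodities. For each commodity a linear program chooses the markups, and a fixed point makes the loads consistent. The welfare estimate for each commodity is then the one in~\cite{AS}. \qed

\medskip
Both bounds are tight already for one commodity~\cite{AS}.

\section{Conclusions and Future Work}
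With constant marginal costs and tempered demand, price competition in any network has an equilibrium whose loss is bounded in terms of the size of the network. With convex costs no such bound exists, unless sellers can distinguish between commodities.

Three questions remain open. First, for zero costs our upper and lower bounds differ by a factor of order $L$ in the exponent, and we do not know whether the truth is $L^{\Theta(K)}$. Second, Theorem~\ref{thm:main} does not cover uniform demand, where sellers can earn a profit while buyers keep no surplus. Third, our existence proofs are not constructive.

\appendix

\section{Tempered Demand and the Number of Scales}
\label{app:demand}
If $b_1z\le G_k(z)\le b_2z$ on $[0,v_k]$, then the demand is $(2b_2/b_1)$-tempered. Such constants exist whenever $\lambda_k$ is strictly decreasing and has a finite nonzero derivative at $0$. For $\lambda_0(1-x)^a$ with $a\ge1$ we may take $b_2/b_1=a$. For $\lambda_0(1-x^a)$ with $a\ge1$ we have $G_k(z)=(z/v_k)^{1/a}$, which is $2^a$-tempered.

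For $\alpha$-tempered demand, the first inequality in the definition gives
\begin{equation}\label{eq:Y}
\frac{Y_k(z)}{2\alpha}\le Y_k(z/2)\le\int_0^zG_k\le Y_k(z).
\end{equation}
The integral is the buyers' surplus at slack $z$. Markups are nonnegative, so every profile has welfare at least $Y/(2\alpha)$. Moreover, $\OPT=\sum_k\int_0^{z_k(0)}G_k\le Y_0$.

\begin{proof}[Proof of Proposition~\ref{prop:N}]
In the two special cases each commodity has at most one scale. In general we use a counting argument of the kind familiar from~\cite{Rad}. Fix $k$, and put $n=m+1$ and $\Gamma=n\cdot n!$. Each surplus is the inner product of $(v_k,c)$ with a vector in $\{0,\pm1\}^n$.

Take positive surpluses $s_1>\dots>s_r$ with $s_i>\Gamma s_{i+1}$ for all $i<r$. We claim that their vectors are linearly independent. Otherwise the vector of some $s_i$ is a combination of at most $n$ independent later vectors. By Cramer's rule the coefficients have absolute value at most $n!$, so $s_i\le\Gamma s_{i+1}$, a contradiction. Hence $r\le n$.

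Taking every $(\lceil\log_2\Gamma\rceil+2)$-th scale in decreasing order produces such a sequence. So $k$ has at most $n(\lceil\log_2\Gamma\rceil+2)$ scales.
\end{proof}

\section{Proofs from Section~\ref{sec:main}: Equilibria with Bounded Loss}
Write $\Pi=\sum_e\pi_e$ for the total profit, and define
\[
\theta=2\alpha^3,\qquad\eta=\frac1{1+4\theta L},\qquad\kappa=(2\alpha)^{\lceil\log_2(4/\eta)\rceil},\qquad B=2(1+8\theta L)\kappa^2 .
\]
Then $B\le(2L)^{O(1)}$, and \eqref{eq:Y} gives $Y_k(\sigma)\le\kappa\,Y_k(\eta\sigma/4)$ for $0<\sigma\le v_k$.

\subsection{The gap theorem}
We first bound the sellers' profit by the buyers' surplus.

\begin{lemma}\label{lem:profit}
Every half-stable profile satisfies $\Pi\le2\theta LY$.
\end{lemma}
\begin{proof}
Let $x_{k,e}$ be the flow of commodity $k$ on edge $e$, and let
\[
\pi_e'=\E\sum_kq_ex_{k,e}\mathbf 1[q_e\ge\theta z_k].
\]
Consider a realization in which $x_{k,e}>0$ and $q_e\ge\theta z_k$. Then $z_k>0$, and $e$ lies on a cheapest route of $k$. If $q_e$ is halved, every cheapest route of $k$ contains $e$, and the slack becomes $z_k+q_e/2\ge\alpha^3z_k$. Three applications of the second inequality for tempered demand show that the demand is then at least $8G_k(z_k)\ge8x_{k,e}$. Summing over $k$ gives
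\[
\E\bigl[(q_e/2)\,g_e(q_e/2,q_{-e})\bigr]\ge4\pi_e'.
\]
Since $q_e$ is independent of $q_{-e}$, the left side is at most $2\pi_e$ by~\eqref{eq:half}. Hence $\pi_e'\le\pi_e/2$. Finally, $\sum_ex_{k,e}\le LG_k(z_k)$, so
\[
\frac\Pi2\le\sum_e(\pi_e-\pi_e')\le\theta\sum_k\E\Bigl[z_k\sum_ex_{k,e}\Bigr]\le\theta LY.\qedhere
\]
\end{proof}

The next lemma improves on Markov's inequality by a power. It is the heart of the proof.

\begin{lemma}\label{lem:tail}
Take a half-stable profile with $Y>0$, a commodity $k$ and a number $\zeta\in(0,v_k]$. Put $\beta=Y/Y_k(\zeta/2)$. Then
\[
\Pr[z_k\ge\zeta]\le(1+8\theta L)\,\beta^{1+1/(L+1)} .
\]
\end{lemma}
\begin{proof}
We may assume $\beta<1$. Set $\rho=\beta^{1/(L+1)}$, and write $z=z_k$. Markov's inequality gives $\Pr[z(q)>\zeta/2]\le\beta$. Define
\[
\psi(t)=\min\{1,\max\{0,2t/\zeta-1\}\},\qquad Z=\psi(z(q)).
\]
Then $\E Z\le\beta$ and $\Pr[z\ge\zeta]\le\E Z^2$, so it suffices to bound $\E Z^2$.

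\emph{Step 1: separating the rare low prices.} Let $F_e^{-1}$ be the quantile function of $q_e$, and let $a_e=F_e^{-1}(\rho)$. Then $\Pr[q_e\le a_e]\ge\rho$. Generate $q$ from the following independent variables: bits $b_e$ that equal $1$ with probability $\rho$, low values $l_e=F_e^{-1}(U_e)$ with $U_e$ uniform on $(0,\rho)$, and high values $h_e=F_e^{-1}(U_e')$ with $U_e'$ uniform on $(\rho,1)$. Set $q_e=l_e$ if $b_e=1$, and $q_e=h_e$ otherwise.

Let $q_e^-=\min\{q_e,a_e\}$. Since $l_e\le a_e\le h_e$, the vector $q^-$ depends only on $(b,l)$. It is therefore independent of $h$.

\emph{Step 2: sprinkling.} Form $q^\circ$ by keeping each coordinate of $q^-$ independently with probability $\rho$, and replacing it by $+\infty$ otherwise. For every real $y$,
\[
\Pr[q_e^\circ\le y]=\rho\Pr[q_e^-\le y]\le\Pr[q_e\le y].
\]
Indeed, for $y<a_e$ the last two probabilities are equal, and for $y\ge a_e$ the right side is at least $\rho$. Both $q$ and $q^\circ$ have independent coordinates and $z$ is nonincreasing, so $\Pr[z(q^\circ)>\zeta/2]\le\beta$.

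If $z(q^-)>\zeta/2$, some route attains this slack, and all its edges are kept with probability at least $\rho^L$. Hence $\Pr[z(q^-)>\zeta/2]\le\beta/\rho^L$. Since $q^-\le q$ and $q^-$ is independent of $h$, we get $\E[Z\mid h]\le\beta/\rho^L$. Therefore
\begin{equation}\label{eq:mean}
\E\bigl[\E[Z\mid h]^2\bigr]\le\frac{\beta}{\rho^L}\,\E Z\le\frac{\beta^2}{\rho^L}.
\end{equation}

\emph{Step 3: the conditional variance.} We use the Efron--Stein inequality in the following form~\cite[Theorem~3.1]{BLM}. If $Z$ is a bounded function of independent variables $X_e$, and each $Z_e$ is a bounded function of the variables other than $X_e$, then $\operatorname{Var}Z\le\sum_e\E(Z-Z_e)^2$.

Apply it conditionally on $h$, with $X_e=(b_e,l_e)$ and $Z_e=\psi(z(h_e,q_{-e}))$. We have $0\le Z-Z_e\le b_e\Delta_e$, where
\[
\Delta_e=\psi(z(0,q_{-e}))-\psi(z(\infty,q_{-e}))\in[0,1]
\]
is independent of $b_e$. Thus $\E\operatorname{Var}(Z\mid h)\le\rho\sum_e\E\Delta_e^2$.

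Suppose that $\Delta_e>s$ for some $s\in(0,1)$. By the form of $\psi$,
\[
z(0,q_{-e})>\max\{z(\infty,q_{-e}),\,\zeta/2\}+s\zeta/2 .
\]
So at the markup $y=s\zeta/2$, seller $e$ lies on every cheapest route of $k$, and the slack exceeds $\zeta/2$. This gives $y\,g_e(y,q_{-e})\ge sY_k(\zeta/2)$. By~\eqref{eq:half}, $\Pr[\Delta_e>s]\le2\pi_e/(sY_k(\zeta/2))$, and hence
\[
\E\Delta_e^2=\int_0^12s\Pr[\Delta_e>s]\,ds\le\frac{4\pi_e}{Y_k(\zeta/2)}.
\]
Lemma~\ref{lem:profit} now yields $\E\operatorname{Var}(Z\mid h)\le8\theta L\rho\beta$. Adding~\eqref{eq:mean}, we obtain
\[
\E Z^2\le\frac{\beta^2}{\rho^L}+8\theta L\rho\beta=(1+8\theta L)\beta^{1+1/(L+1)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
In a given realization, call a commodity $k$ with $z_k>0$ \emph{wide} if some cheapest route $P$ has $z_k\ge\eta s_{k,P}$, and \emph{narrow} otherwise.

If $k$ is narrow, every cheapest route has markup $q(P)=s_{k,P}-z_k\ge4\theta Lz_k$. The sellers then earn at least $4\theta L\,Y_k(z_k)$ from $k$. By Lemma~\ref{lem:profit}, narrow commodities contribute at most $\Pi/(4\theta L)\le Y/2$ to $Y$.

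If $k$ is wide, let $\sigma$ be the scale of the group containing $P$. Then $\sigma/2<s_{k,P}\le\sigma$, so $\eta\sigma/2\le z_k\le\sigma$. For a level $w_j=Y_k(\sigma)$, write $t_j=\Pr[z_k\ge\eta\sigma/2]$. We have shown that
\[
Y/2\le\sum_jw_jt_j .
\]
Apply Lemma~\ref{lem:tail} with $\zeta=\eta\sigma/2$, for which $\beta\le\kappa Y/w_j$. It gives
\[
w_jt_j\le(1+8\theta L)\kappa^2\,Y\,(Y/w_j)^{1/(L+1)}.
\]
We use this bound when $w_j\ge Y$. When $w_j<Y$ we use $w_jt_j\le w_j\le Y(w_j/Y)^{1/(L+1)}$. Summing over $j$ and dividing by $Y/2$ proves~\eqref{eq:gap}.
\end{proof}

\subsection{The fixed point}
\begin{proof}[Proof of Lemma~\ref{lem:fix}]
Let $v=\max_kv_k$. A seller with markup above $v$ sells nothing.

\emph{Finite games.} Restrict markups to the grid $\{0,v/n,\dots,v\}$, and fix a response to each grid vector. Given distributions $\nu_e$ on the grid and $\varepsilon\in[0,\frac12]$, seller $e$ actually plays $0$ with probability $\varepsilon$ and draws from $\nu_e$ otherwise. Map $(\nu,\varepsilon)$ to the set of pairs $(\nu',\varepsilon')$ such that
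\begin{itemize}
\item each $\nu_e'$ is a best response on the grid to the actual play of the others;
\item $\varepsilon'$ maximizes $\varepsilon'(\tau-Y)$ over $[0,\frac12]$, where $Y$ is computed from the actual play.
\end{itemize}
Kakutani's theorem gives a fixed point. A zero markup earns nothing, so at the fixed point $\pi_e$ equals $1-\varepsilon$ times the best-response profit. The fixed point therefore has these properties:
\begin{enumerate}
\item[(i)] $(1-\varepsilon)\,y\,\E\,g_e(y,q_{-e})\le\pi_e$ for every $e$ and every grid point $y$;
\item[(ii)] $\Pr[q_e=0]\ge\varepsilon$ for every $e$;
\item[(iii)] $Y\le\tau$ if $\varepsilon>0$, and $Y\ge\tau$ if $\varepsilon<\frac12$.
\end{enumerate}

\emph{The limit.} Let $n\to\infty$ along a subsequence on which $\varepsilon$ converges and the joint law of markups and route flows converges weakly. The limiting markups are independent. The response correspondence has a closed graph, since each $G_k$ is continuous, so the limiting flow is almost surely a response.

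Replace this flow by its conditional expectation given $q$. The set of responses to $q$ is convex and compact, and profits are linear in the flow. We thus obtain a profile whose values $\pi_e$ and $Y$ are the limits of those in the finite games. Properties (ii) and (iii) pass to the limit.

The function $g_e$ is lower semicontinuous, because the condition that all cheapest routes contain $e$ is a strict inequality. Approximating $y\in[0,v]$ by grid points and applying the portmanteau theorem therefore gives (i) for all $y\in[0,v]$. It is trivial for $y>v$.

\emph{The three cases.} If $\varepsilon=\frac12$, then by (ii) each route is sold at cost with probability at least $2^{-L}$. So $Y\ge2^{-L}Y_0>\tau$, contradicting (iii).

If $0<\varepsilon<\frac12$, the profile is half-stable by (i), and $Y=\tau$ by (iii).

If $\varepsilon=0$, then $Y\ge\tau$, and we check that the profile is an equilibrium. Prices at or below cost earn at most $0$. Consider a markup $y>0$ and any $y'\in(0,y)$. If a commodity uses $e$ in some response to $(y,q_{-e})$, then at $(y',q_{-e})$ all its cheapest routes contain $e$ and its demand is no smaller. So $g_e(y',q_{-e})$ is at least the load of $e$ in every response to $(y,q_{-e})$. Letting $y'\uparrow y$ in (i) shows that the deviation earns at most $\pi_e$.
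\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Call $\tau>0$ a \emph{gap} if~\eqref{eq:gap} fails for $Y=\tau$. Let $\tau<2^{-L}Y_0$ be a gap. By Theorem~\ref{thm:gap} and Lemma~\ref{lem:fix}, some equilibrium has $Y\ge\tau$. By Appendix~\ref{app:demand}, its loss is at most $2\alpha Y_0/\tau$.

The set of real numbers $u$ for which $e^u$ is not a gap has measure at most
\[
\sum_{j=1}^N\int_{\mathbb R}\min\bigl\{1,\,Be^{-|u-\ln w_j|/(L+1)}\bigr\}\,du=2N(L+1)(1+\ln B).
\]
So there is a gap $\tau$ with $e^{-1}(eB)^{-2N(L+1)}\,2^{-L}Y_0<\tau<2^{-L}Y_0$. This proves the first bound.

For the second, take $\tau=\min_jw_j/(2BN)^{L+1}$. The left side of~\eqref{eq:gap} is then at most $\frac12$, so $\tau$ is a gap. Since $\min_jw_j\le Y_0\le N\max_jw_j$, we have $\tau<2^{-L}Y_0$, and the loss is at most $2\alpha N(2BN)^{L+1}\max_jw_j/\min_jw_j$.
\end{proof}

Corollary~\ref{cor:main} follows from Proposition~\ref{prop:N} and $L\le m$. For the bound involving $R$, note that by~\eqref{eq:Y} the only level of a commodity is within a factor $2\alpha$ of its optimal welfare.

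\section{Proofs from Section~\ref{sec:lower}: Effects of Commodities and Costs}
\label{app:lower}
\begin{proof}[Proof of Theorem~\ref{thm:ladder}]
Put $\Lambda=10L$, $v_j=\Lambda^j$ and $W_j=(L/4)^{-j}$. Every commodity uses the whole path. Commodity $j$ has population $W_j/v_j$, with values uniform on $[0,v_j]$. Its total value is $W_j/2$, and it never yields revenue above $W_j/4$. In particular $\OPT\ge W_1/2$.

Fix a correlated equilibrium. Let $\bar p$ be the price of the path, and let $t_i=\Pr[\bar p<v_i]$. If all $t_i$ vanish, there is no trade and we are done. Otherwise choose $j$ to maximize $2^{-j}W_jt_j$, so that $t_j>0$ and
\begin{equation}\label{eq:dom}
W_it_i\le2^{i-j}W_jt_j\qquad\text{for all }i.
\end{equation}
Suppose that $j<K$. Consider the deviation of seller $e$ that replaces every price below $v_j$ by $v_{j+1}/2$. When $\bar p<v_j$, the replacement takes place and the new path price is at most $v_j+v_{j+1}/2$. The seller then earns at least $W_{j+1}(\frac14-\frac1{2\Lambda})\ge W_{j+1}/5$. Summed over the $L$ sellers, the new prices earn at least $LW_{j+1}t_j/5=\frac45W_jt_j$ in expectation.

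Now sum the expected earnings of the prices that were replaced. By~\eqref{eq:dom}, commodities $i\le j$ contribute at most $\sum_{i\le j}W_it_i/4\le\frac12W_jt_j$. Commodities $i>j$ contribute at most
\[
\sum_{i>j}Lv_j\frac{W_i}{v_i}t_i\le LW_jt_j\sum_{i>j}(2/\Lambda)^{i-j}\le\tfrac14W_jt_j .
\]
Since $\frac34<\frac45$, some seller gains, a contradiction. So $j=K$, and by~\eqref{eq:dom} the welfare is at most $\sum_iW_it_i/2\le W_K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
The sink is $t$. The first network has an edge $a$ from $u$ to $w$ and an edge $d$ from $w$ to $t$. The second network adds an edge $a'$ parallel to $a$, an edge $f$ from $w$ to a new node $o$, and two parallel edges $g,g'$ from $o$ to $t$.

The edges $a,a'$ have cost $x^2$, the edges $g,g'$ have cost $x^2/\delta^2$, and $d,f$ have no cost. Commodity~1 starts at $u$ and has population $\delta^{-8}$. Commodity~2 starts at $w$ and has population $\delta$. In the second network, commodity~3 starts at $o$ and has population $\delta$. Each commodity there has two edge-disjoint routes. We treat both networks together, ignoring absent edges.

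Serving the highest half unit of commodity~1 through $a$ and $d$ gives $\OPT\ge\frac12-\frac{\delta^8}8-\frac14\ge\frac15$.

Fix a correlated equilibrium, and let $X$ be the flow of commodity~1. A seller makes sales only at prices below $1$, and can secure zero profit by posting the price $1$. Hence $\E x_a^2\le\E x_a\le\|x_a\|_2$, which gives $\|x_a\|_2\le1$. The same holds for $a'$, so $\|X\|_2\le2$. In the same way $\|x_g+x_{g'}\|_2\le2\delta^2$.

Define three events:
\[
A=\bigl\{\min(p_a,p_{a'})\le1-\delta^3\bigr\},\qquad S=\{p_d<\delta^3\},\qquad H=\bigl\{\min(p_g,p_{g'})<\tfrac12\bigr\}.
\]
In the first network $H$ is empty. In the second, commodity~3 sends at least $\delta/2$ on $H$, so $\Pr[H]\le16\delta^2$. Outside $H$, every route from $w$ that avoids $d$ costs at least $\frac12$.

Seller $d$ earns at most $\E X+\delta\le3$. If it always posted $\delta^3/2$, then on $A\setminus H$ it would sell at least $\delta^{-8}\cdot\delta^3/2$ and earn at least $\delta^{-2}/4$. Therefore $\Pr[A\setminus H]\le12\delta^2$.

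The expected earnings of $d$ from the event $S$ are at most $3\delta^3$. If it replaced every price below $\delta^3$ by $\frac14$, it would earn at least $3\delta/16$ from commodity~2 on $S\setminus H$. Therefore $\Pr[S\setminus H]\le16\delta^2$.

Outside $A\cup S\cup H$, every route of commodity~1 costs more than $1$, so $X=0$. By Cauchy--Schwarz, $\E X\le2\sqrt{44\delta^2}<14\delta$. The other commodities have total value at most $\delta$, so the welfare is at most $15\delta$.
\end{proof}

\section{Proofs from Section~\ref{sec:od}: Commodity-Dependent Prices}
\begin{proof}[Proof of Theorem~\ref{thm:od}]
\emph{Construction.} A state specifies, for each commodity $k$, a distribution $\varphi_k$ on $\cP_k$ and a number $u_k\in[0,T_k+v_k+1]$. Send the amount $x_k=\min\{u_k,T_k\}$ according to $\varphi_k$. Let $c_e=C_e'(x_e)$ be the marginal costs at the resulting loads, and put
\[
\ell_k=\min_{P\in\cP_k}c(P),\qquad\mu_k=x_k|\lambda_k'(x_k)|+\max\{0,u_k-T_k\}.
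\]
Let $Q_k$ be the value of the linear program
\[
\max\sum_eq_{e,k}\quad\text{subject to}\quad0\le q_{e,k}\le\mu_k\ \ (e\in E),\qquad\sum_{e\notin P}q_{e,k}\le c(P)-\ell_k\ \ (P\in\cP_k),
\]
where $E$ is the edge set. The program is feasible and bounded, and only its right-hand side depends on the state. So $Q_k$ is a continuous function of the state.

By Kakutani's theorem there is a state in which each $\varphi_k$ is supported on routes with $c(P)=\ell_k$, and each $u_k$ maximizes $u\cdot(\lambda_k(x_k)-\ell_k-Q_k)$ over its range, with $x_k$ and the other quantities held fixed. Take optimal solutions $q$ at this state and post the prices $p_{e,k}=c_e+q_{e,k}$. The constraints and the optimality of $q$ give three facts:
\begin{enumerate}
\item[(a)] If $q_{e,k}>0$, then $e$ lies on every route with $c(P)=\ell_k$, so it carries all the flow of $k$.
\item[(b)] Every route of $k$ has price at least $\bar p_k=\ell_k+Q_k$, with equality when $c(P)=\ell_k$.
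\item[(c)] If $q_{e,k}<\mu_k$, then some route that avoids $e$ has a tight constraint, and hence has price $\bar p_k$.
\end{enumerate}
If $\lambda_k(x_k)>\bar p_k$, then $u_k$ is maximal, so $x_k=T_k$ and $\mu_k>v_k$. If $\lambda_k(x_k)<\bar p_k$, then $x_k=0$. The flow is therefore a response.

\emph{Stability.} By convexity, $C_e(x_e')\ge C_e(x_e)+c_e(x_e'-x_e)$. So the gain of seller $e$ from any deviation and any response to it is at most
\[
\sum_k\bigl(q_{e,k}'x_{k,e}'-q_{e,k}x_k\bigr),
\]
where $q'_{e,k}$ is the new price minus $c_e$, and we have used (a). We show that no term is positive. Fix $k$, drop the indices, and let $x'$ be the new total amount of the commodity. We may assume that $q'>0$ and that the commodity uses $e$ after the deviation. Then $x'>0$ and $\lambda(x')\ge\bar p+q'-q$, so the term is at most
\begin{equation}\label{eq:gain}
(q+\lambda(x')-\bar p)\,x'-qx .
\end{equation}
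If $q'\le q$ and $x'\le x$, the term is clearly not positive. Two cases remain.
\begin{itemize}
\item Suppose $q'\le q$ and $x'>x$. Then $x<T$, so $0<q\le\mu=x|\lambda'(x)|$. Thus $0<x<T$, and $\lambda(x)=\bar p\ge q>0$.
\item Suppose $q'>q$. Since $e$ is still used, (c) gives $q=\mu$. This excludes $\lambda(x)>\bar p$, which would give $q>v>\bar p$. Hence $\lambda(x)\le\bar p<\lambda(x')$, so $0<x'<x$ and $\lambda(x)=\bar p\ge q\ge x|\lambda'(x)|$. As $\lambda$ and $\lambda'$ have no common zero, $\lambda(x)>0$.
\end{itemize}
Put $\xi=x'-x$ and $h=|\lambda'(x)|/\lambda(x)$. In both cases $q\le\lambda(x)=\bar p$ and $\xi\,(q-x|\lambda'(x)|)\le0$. Also $1+h\xi>0$, because $hx\le1$ in the second case. Log-concavity gives $\lambda(x')\le\lambda(x)e^{-h\xi}\le\lambda(x)/(1+h\xi)$. So~\eqref{eq:gain} is at most
\[
\frac{\xi\,(q-x|\lambda'(x)|)-h\xi^2(\lambda(x)-q)}{1+h\xi}\le0 .
\]

\emph{Welfare.} Define
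\[
V=\sum_e\bigl(c_ex_e-C_e(x_e)\bigr)\ge0,\qquad A_k=\int_0^{x_k}(\lambda_k-\ell_k),\qquad D_k=\int_{x_k}^{T_k}\max\{0,\lambda_k-\ell_k\}.
\]
The equilibrium has welfare $V+\sum_kA_k$, and $A_k\ge Q_kx_k$. Bounding each cost from below by its tangent gives $\OPT\le V+\sum_k(A_k+D_k)$. It remains to compare $D_k$ with $A_k$, for which we follow~\cite{AS}.

Drop the index and suppose $D>0$. Then $x<T$ and $\ell<\lambda(x)\le\ell+Q$. So $Q>0$, which forces $\mu=x|\lambda'(x)|>0$. Hence $x>0$ and $\lambda(x)=\ell+Q$. By (a), $Q\le Mx|\lambda'(x)|$.

For $y\ge x$ with $\lambda(y)>\ell$, monotonicity and log-concavity give
\[
\lambda(y)-\ell\le Q\,\frac{\lambda(y)}{\lambda(x)}\le Q\,\frac{|\lambda'(y)|}{|\lambda'(x)|}.
\]
Integrating over these $y$ yields $D\le Q^2/|\lambda'(x)|\le MQx\le MA$. If $\lambda$ is concave, it lies below its tangent at $x$, so $D\le Q^2/(2|\lambda'(x)|)\le\frac M2A$.
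\end{proof}

\end{document}
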